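\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}
\title[The upsilon invariant of curve germs]{The upsilon invariant of curve germs\\ on normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
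We prove a lattice formula for the upsilon invariant of graph knots in negative-definite plumbings with cycles, surfaces of arbitrary genus, and any number of bad vertices. It applies to every irreducible curve germ on every normal surface singularity. The proof uses submodularity to reduce to plumbings with two bad vertices, and also gives a new proof of N\'emethi's formula for correction terms.
\end{abstract}
\maketitle

\section{Introduction}
Heegaard Floer homology attaches to a $\Spinc$ rational homology sphere a rational number, the correction term $d(Y,\s)$ of Ozsv\'ath and Szab\'o \cite{OSabs}. A knot $K\subset Y$ deforms this number into a piecewise linear function $\Upsilon_{K,\s}(t)$ of $t\in[0,2]$. This function was introduced for knots in $S^3$ by Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, and for knots in rational homology spheres by Alfieri, Celoria and Stipsicz \cite{ACS}.

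A negative-definite filling gives lower bounds for both invariants \cite{OSabs,ZemGr}. Ozsv\'ath and Szab\'o \cite{OSplumb} showed that the bound on $d$ is attained when the filling is a plumbing $X(G)$ of spheres along a tree with at most two \textit{bad} vertices, that is, vertices with $\deg(v)>-v^2$. The analogue for knots is due to Alfieri. A \textit{graph knot} in $Y(G)=\partial X(G)$ is specified by an additional unframed vertex $v_0$, which defines a class $v_0^*\in H^2(X(G);\Z)$. Let $F\in H_2(X(G);\Q)$ be dual to $-v_0^*$, let $s=|G|$, and for a characteristic vector $k$ put
\[\chi_t(x)=-\frac12\big((k+tv_0^*)\cdot x+x^2\big),\qquad x\in H_2(X(G);\Z)=\Z^s .\]

\begin{thm}[Alfieri {\cite[Theorem 1.2]{Alf}}]
Let $G$ be a negative-definite tree of spheres with at most two bad vertices, and $K\subset Y(G)$ a null-homologous graph knot. If $k$ represents $\s\in\Spinc(Y(G))$, then
\begin{equation}\label{eq:alfieri}
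\Upsilon_{K,\s}(t)=-2\min_{x\in\Z^s}\chi_t(x)+\frac{k^2+|G|}{4}-t\,\frac{k\cdot F-F^2}{2}\ .
\end{equation}
\end{thm}

Trees of spheres are by now well understood. Zemke \cite{ZemLat} proved that their Heegaard Floer homology is N\'emethi's lattice homology \cite{NemLat}. From this Khan \cite{Khan} deduced that the bound on $d$ is attained for every negative-definite tree of spheres, as N\'emethi had conjectured. Borodzik, Liu and Zemke \cite{BLZ} identified the Floer and lattice complexes of plumbed links in rational homology spheres. Together with the lattice computation in \cite{Alf}, this gives \eqref{eq:alfieri} for any number of bad vertices.

In terms of singularities, these results cover the links that are rational homology spheres. The resolution graph of a general normal surface singularity has cycles and curves of positive genus, and the comparison theorems of \cite{ZemLat,BLZ} do not apply to it. We show that the formula holds nevertheless. When $b_1(Y)>0$ we keep the usual definitions: $d$ and $\Upsilon$ are the largest degrees of non-torsion classes (see Section \ref{sec:upsilon}).

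\begin{thm}\label{main}
Let $G$ be a negative-definite plumbing graph, with arbitrary cycles, genera and bad vertices. Let $K\subset Y(G)$ be a graph knot, not necessarily null-homologous. If $\s$ is a torsion $\Spinc$ structure on $Y(G)$ and $k$ is a characteristic vector representing it, then for all $t\in[0,2]$
\[\Upsilon_{K,\s}(t)=-2\min_{x\in\Z^s}\chi_t(x)+\frac{k^2+|G|}{4}-t\,\frac{k\cdot F-F^2}{2}+\frac{b_1(Y(G))}{2}\ .\]
In particular, this holds for the knot of any irreducible curve germ on any normal surface singularity.
\end{thm}

As in a resolution, the surfaces of a plumbing are always taken to meet positively. For trees this is no restriction. For graphs with cycles the formula can fail without it (Remark \ref{rmk:signs}). We do not treat links with several components.

The proof does not use the comparison theorems, or Equation \eqref{eq:alfieri}. It has two main ingredients. The first is the case $t=0$, from which we obtain the other values of $t$ by surgery on the sum of $K$ with a negative torus knot.

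\begin{thm}\label{dthm}
For every negative-definite plumbing graph $G$ and every torsion $\Spinc$ structure $\s$ on $Y(G)$,
\[d(Y(G),\s)=\max_k\frac{k^2+|G|}{4}+\frac{b_1(Y(G))}{2}\ ,\]
where $k$ runs over the characteristic vectors representing $\s$.
\end{thm}

The second ingredient, used to prove the first, is combinatorial. Write
\[\chi_0(x)=\sum_v f_v(x_v)-\sum_{\text{edges }vw}x_vx_w,\qquad f_v(n)=-\tfrac12\big((k\cdot v)\,n+v^2n^2\big).\]
Call $f:\Z\to\Z$ \textit{quasi-quadratic} if $f(0)=0$ and $f$ is the sum of a periodic function and a polynomial of degree at most two. We regard an edge $vw$ as the union of a half-edge $h$ at $v$ and a half-edge $h'$ at $w$.

\begin{thm}\label{decomposition}
Suppose that $G$ is negative-definite and $\chi_0\geq0$ on $\Z^s$. Then there are quasi-quadratic functions $F_h$, one for each half-edge, such that in
\[\chi_0(x)=\sum_v\Big(f_v(x_v)-\sum_{h\text{ at }v}F_h(x_v)\Big)+\sum_{\text{edges }vw}\Big(F_h(x_v)+F_{h'}(x_w)-x_vx_w\Big)\]
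every bracket is non-negative and has positive-definite quadratic part in its own variables.
\end{thm}

We realise this decomposition by cobordisms which break $Y(G)$ into pieces, one for each bracket and one for each unit of genus. The pieces coming from the brackets are trees of spheres with at most two bad vertices, so that \cite{OSplumb} applies. The others are surgeries on the Borromean rings.

Several of our tools have antecedents. N\'emethi \cite{NemL} cuts negative-definite plumbings along tori and fills the two sides with matching slopes. Rational homology cobordisms coming from complementary legs appear in work of Lecuona \cite{Lec}. Lemma \ref{sandwich} is a case of Frank's sandwich theorem \cite{Frank}, and decompositions of submodular functions on a finite box are familiar in discrete optimisation \cite{Werner}. Surgeries on differences of algebraic knots were studied by Bodn\'ar, Celoria and Golla \cite{BCG}.

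\section{Plumbing graphs and graph knots}\label{sec:graphs}
\subsection{Plumbings}
A \textit{plumbing graph} is a finite graph $G$ without loops, possibly with multiple edges, whose vertices carry a weight $e_v\in\Z$ and a genus $g_v\geq0$. Plumbing the corresponding disk bundles over closed oriented surfaces, with all intersections positive, gives a four-manifold $X(G)$ with boundary $Y(G)$. If $G$ is disconnected we take the boundary connected sum. The intersection form is
\begin{equation}\label{eq:form}
x^2=\sum_v e_vx_v^2+2\sum_{\text{edges }vw}x_vx_w\ .
\end{equation}
Suppose that it is negative-definite. Then $H_1(Y(G);\Q)\cong H_1(X(G);\Q)$, so $b_1(Y(G))$ equals
\[b(G)=2\sum_v g_v+\operatorname{rk}H_1(G).\]
The $\Spinc$ structures on $X(G)$ correspond to characteristic vectors, and their restrictions are exactly the torsion $\Spinc$ structures on $Y(G)$. The vectors with the same restriction as $k$ are the vectors $k+2x$ with $x\in\Z^s$.

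\subsection{Graph knots}
Add to $G$ an unframed vertex $v_0$, joined to each component of $G$ by at most one edge. Choose a fibre disk over each neighbour of $v_0$, and let $\Delta\subset X(G)$ be the boundary connected sum of these disks. The \textit{graph knot} determined by $v_0$ is $K=\partial\Delta$. It is rationally null-homologous when $G$ is negative-definite. We set $v_0^*\cdot x=\sum x_u$, summing over the neighbours $u$ of $v_0$, and orient $\Delta$ so that $\PD[\Delta]=-v_0^*$.

\begin{exa}
An irreducible curve germ on a normal surface singularity has an embedded resolution in which the exceptional curves are smooth and the total transform has normal crossings. The exceptional curves form a negative-definite plumbing graph, and the strict transform is a fibre disk. So the knot of the germ is a graph knot, up to orientation.

For instance, if $f(x,y)$ is an irreducible germ, the curve $z=0$ on the surface $z^m=f(x,y)$ gives the lift of the algebraic knot of $f$ to its $m$-fold cyclic branched cover. Theorem \ref{main} applies for every $m$. For the trefoil and $m=6$, the graph $G$ is a single vertex of genus one and weight $-1$, and the theorem gives $\Upsilon\equiv1$.
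\end{exa}

\subsection{Graphs with legs}\label{sec:legs}
We need a slightly larger class of surgery presentations. A \textit{leg} is a pair $(L,C)$, where $L\neq S^3, S^1\times S^2$ is a lens space and $C$ is an oriented core of a solid torus in its genus one Heegaard splitting. The \textit{Borromean knot} is the knot in $\#^2S^1\times S^2$ obtained from the Borromean rings by zero surgery on two components.

Let $H$ be a finite loopless graph with a genus $g_v$ and a finite set of legs at each vertex. Start with the disjoint union of the following pairs:
\begin{itemize}
\item for each edge, a positive Hopf link in $S^3$, with one component assigned to each endpoint;
\item for each vertex $v$, an unknot in $S^3$, $g_v$ Borromean knots, and the legs at $v$, all assigned to $v$.
\end{itemize}
For each $v$, form the connected sum $K_v$ of the knots assigned to $v$. Each sum is performed on the ambient manifolds too, so it creates a summand $S^1\times S^2$ when the two knots already lie in the same connected manifold. As usual, the order of the summands is immaterial. Finally, if $H$ is disconnected, sum the resulting manifolds away from the knots.

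We get a link $\bigcup_vK_v$ in the connected sum $M_H$ of the lens spaces and $b(H)$ copies of $S^1\times S^2$. Its components are rationally null-homologous, and $\operatorname{lk}(K_v,K_w)$ is the number of edges joining $v$ and $w$.

\begin{defi}
A \textit{graph with legs} is such an $H$ together with a framing of each $K_v$. The \textit{weight} $e_v\in\Q$ is the self-linking number of this framing. We write $W_H:M_H\to Y_H$ for the trace of the surgery, and call $H$ negative-definite if the form \eqref{eq:form} is.
\end{defi}

When there are no legs this is the usual handle decomposition of a plumbing \cite[Section 6.1]{GS}. In that case $X(G)=(\natural^{b(G)}S^1\times B^3)\cup W_G$ and $Y_G=Y(G)$.

\section{The upsilon invariant in manifolds with positive Betti number}\label{sec:upsilon}
\subsection{Correction terms}
We work over $\F=\Z/2\Z$ and put the generator of $HF^-(S^3)$ in degree zero. Unless stated otherwise, $\Spinc$ structures on three-manifolds are torsion, and those on cobordisms have torsion restrictions. We often omit restrictions from the notation.

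Let $d(Y,\s)$ be the largest degree of a homogeneous element of $HF^-(Y,\s)$ that is not $U$-torsion. For rational homology spheres this is the usual correction term, which changes sign with the orientation. In general $d$ is additive under connected sums by the K\"unneth formula, and $d(S^1\times S^2)=1/2$.

A \textit{negative cobordism} is the trace of surgery on a framed link with rationally null-homologous components and negative-definite linking matrix. We use the following results of Ozsv\'ath and Szab\'o, along with the degree formula and the composition law of \cite{OStri}.

\begin{thm}[Ozsv\'ath and Szab\'o]\label{facts}\ 
\begin{enumerate}
\item[(a)] Let $W:Y\to Y'$ be a negative cobordism with $n$ two-handles, where $Y$ has standard $HF^\infty$. Then $F^\infty_{W,\ft}$ is an isomorphism of degree $(c_1(\ft)^2+n)/4$ \cite[Proposition 9.4]{OSabs}.
\item[(b)] A $\Spinc$ rational homology cobordism between rational homology spheres induces an isomorphism of degree zero on $HF^\infty$ \cite[proof of Theorem 9.6]{OSabs}.
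\item[(c)] Theorem \ref{dthm} holds for negative-definite forests of spheres with at most two bad vertices \cite[Corollary 1.5]{OSplumb}.
\end{enumerate}
\end{thm}

We only apply (a) to manifolds $M_H$ and to manifolds reached from them by negative cobordisms. These have standard $HF^\infty$, since the maps in (a) commute with the action of $H_1$. An isomorphism on $HF^\infty$ takes non-torsion classes to non-torsion classes, so in the situation of (a)
\begin{equation}\label{eq:OS}
d(Y',\ft)\geq d(Y,\ft)+\frac{c_1(\ft)^2+n}{4}\ .
\end{equation}

\subsection{The $t$-modified complex}
Let $K\subset Y$ be an oriented, rationally null-homologous knot, presented by an admissible Heegaard diagram with basepoints $w$ and $z$. We follow the convention $\s_w(\x)-\s_z(\x)=\PD[K]$ of \cite{ZemGr}. If $\s_w(\x)=\s$ is torsion then so is $\s_z(\x)$, and $\x$ has two absolute Maslov gradings $\gr_w(\x)$ and $\gr_z(\x)$. Set
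\[\gr_t=\Big(1-\frac t2\Big)\gr_w+\frac t2\gr_z\ .\]
For a null-homologous knot the Alexander grading is $A=(\gr_w-\gr_z)/2$, so this is the grading $\gr_w-tA$ of \cite{OSS,Alf}.

The $t$-modified complex is generated by the $\x$ with $\s_w(\x)=\s$, over the ring of long power series in a variable $\mathsf q$ of degree $-1$. Its differential counts a disk $\phi$ with weight $\mathsf q^{(2-t)n_w(\phi)+tn_z(\phi)}$. By definition, $\Upsilon_{K,\s}(t)$ is the largest degree of a homogeneous non-torsion homology class. Reversing $K$ has the same effect as conjugating $\s$, so our choice of orientation for graph knots loses no generality.

A homogeneous chain of degree $\gamma$ has the form $\sum_{\x\in\xi}\mathsf q^{\gr_t(\x)-\gamma}\x$, where $\xi$ is a set of generators with $\gr_t\geq\gamma$. It is a non-torsion cycle exactly when $\sum_{\x\in\xi}\x$ represents a non-zero homology class of $CF^\infty(Y,\s)/(U-1)$. Hence
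\begin{equation}\label{eq:maxmin}
\Upsilon_{K,\s}(t)=\max_\xi\ \min_{\x\in\xi}\gr_t(\x),
\end{equation}
where $\xi$ runs over the finitely many cycles of $CF^\infty(Y,\s)/(U-1)$ that are not boundaries. In particular $\Upsilon_{K,\s}$ is continuous, and equals $d(Y,\s)$ if $K$ is an unknot. It is additive under connected sums, by the K\"unneth formula for knots \cite[Section 5]{OSrat}.

\subsection{Zemke's inequality}
We need the following form of the inequality in \cite{ZemGr}.

\begin{lem}\label{zemke}
Let $W:Y\to Y'$ be as in Theorem \ref{facts}(a), with handles attached away from $K$. Let $K'\subset Y'$ be the resulting knot, and $\Sigma=K\times[0,1]\subset W$. Then
\[\Upsilon_{K',\ft}(t)\geq\Upsilon_{K,\ft}(t)+\Big(1-\frac t2\Big)\frac{c_1(\ft)^2+n}{4}+\frac t2\cdot\frac{c_1(\ft-\PD[\Sigma])^2+n}{4}\ .\]
\end{lem}
\begin{proof}
Compute the chain map of $(W,\ft)$ in a doubly pointed Heegaard triple. Suppose that a holomorphic triangle $\psi$ contributes $\y$ to the image of $\x$. The degree formula, applied at each basepoint \cite[Theorem 1.4]{ZemGr}, gives
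\begin{align*}
\gr_w(\y)-\gr_w(\x)&=2n_w(\psi)+\tfrac14\big(c_1(\ft)^2+n\big),\\
\gr_z(\y)-\gr_z(\x)&=2n_z(\psi)+\tfrac14\big(c_1(\ft-\PD[\Sigma])^2+n\big).
\end{align*}
Both multiplicities are non-negative. By Theorem \ref{facts}(a) and the five lemma, the map is a quasi-isomorphism on $CF^\infty/(U-1)$. Now apply \eqref{eq:maxmin}.
\end{proof}

For a graph knot put
\begin{align*}
\Psi_t(k)&=\Big(1-\frac t2\Big)\frac{k^2+s}{4}+\frac t2\cdot\frac{(k+2v_0^*)^2+s}{4}\\
&=\frac{k^2+s}{4}-t\,\frac{k\cdot F-F^2}{2}\ .
\end{align*}
Then $\Psi_t(k+2x)=\Psi_t(k)-2\chi_t(x)$. The knot $K$ is an unknot in $M_G$, so Lemma \ref{zemke} applied to $W_G$ gives
\begin{equation}\label{eq:lower}
\Upsilon_{K,\s}(t)\geq\max_k\Psi_t(k)+\frac{b(G)}2\ ,
\end{equation}
where $k$ runs over the representatives of $\s$. Theorem \ref{main} says that \eqref{eq:lower} is an equality.

\section{Decomposing the Riemann--Roch function}
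\subsection{Submodular functions}
Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. A function $A$ on a product of intervals of integers is \textit{submodular} if
\[A(x\wedge y)+A(x\vee y)\leq A(x)+A(y).\]
Functions of a single coordinate are submodular, and so is $-x_vx_w$. Submodularity is preserved by sums, and by minimising over some of the coordinates.

\begin{lem}\label{sandwich}
Let $I$ and $I'$ be finite intervals of integers, and let $A,B:I\times I'\to\Z$ be submodular with $A+B\geq0$. Then there are $p:I\to\Z$ and $p':I'\to\Z$ such that
\[-B(x,y)\leq p(x)+p'(y)\leq A(x,y).\]
\end{lem}
\begin{proof}
Form a directed graph on $I\sqcup I'$ with an arc $y\to x$ of length $A(x,y)$ and an arc $x\to y$ of length $B(x,y)$, for all $x\in I$ and $y\in I'$. A closed walk $y_1,x_1,\dots,y_n,x_n,y_{n+1}=y_1$ has length
\[\sum_iA(x_i,y_i)+\sum_iB(x_i,y_{i+1}).\]
Each sum runs over a pairing of the list $(x_i)$ with the list $(y_i)$. By submodularity, exchanging partners in two oppositely ordered pairs does not increase such a sum. So each sum is at least its value on the order-preserving pairing, and the length is non-negative because $A+B\geq0$.

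The distance $\pi$ from a fixed node is therefore well defined. It satisfies $-B(x,y)\leq\pi(x)-\pi(y)\leq A(x,y)$. Take $p=\pi|_I$ and $p'=-\pi|_{I'}$.
\end{proof}

\subsection{Proof of Theorem \ref{decomposition}}
We first distribute the quadratic terms, and then correct them by periodic functions.

\smallskip\noindent\textit{Step 1: the quadratic terms.}
The negative of the intersection matrix is positive-definite with non-positive entries off the diagonal. Hence its inverse has non-negative entries and positive diagonal. Applying the inverse to $(1,\dots,1)$ and clearing denominators gives $z\in\Z^s_{>0}$ with $z\cdot v<0$ for all $v$. That is, $\sum z_w/z_v<-e_v$, where the sum is over the edges $vw$ at $v$. For the half-edge $h$ at $v$ of each edge $vw$ we can thus choose $\alpha_h\in\Q$ so that
\[\alpha_h>z_w/z_v\qquad\text{and}\qquad\sum_{h\text{ at }v}\alpha_h<-e_v\ .\]
Put $q_h(x)=\lceil\alpha_hx^2/2\rceil$. For a vertex $v$, and for an edge $e$ with halves $h$ and $h'$, put
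\[r_v=f_v-\sum_{h\text{ at }v}q_h,\qquad E_e(x,y)=q_h(x)+q_{h'}(y)-xy.\]
These functions vanish at the origin and add up to $\chi_0$. Their quadratic parts are positive-definite; for $E_e$ this is because $\alpha_h\alpha_{h'}>1$. It suffices to find periodic functions $p_h:\Z\to\Z$ with $p_h(0)=0$ and
\begin{equation}\label{eq:goal}
E_e(x,y)+p_h(x)+p_{h'}(y)\geq0,\qquad r_v(x)-\sum_{h\text{ at }v}p_h(x)\geq0,
\end{equation}
since we can then take $F_h=q_h+p_h$.

\smallskip\noindent\textit{Step 2: a finite box.}
Fix an integer $\rho>0$ and let $I_v=[-\rho z_v,\rho z_v]\cap\Z$. We solve \eqref{eq:goal} on these intervals, one edge at a time. At each stage we have a non-negative function $\psi$ on $\prod_vI_v$. It is the sum of the $E_e$ over the untreated edges and of functions of one coordinate, each vanishing at zero. Initially $\psi=\chi_0$.

Let $e=vw$ be untreated, and let $A(x,y)$ be the minimum of $\psi-E_e$ over the points of the box with $(x_v,x_w)=(x,y)$. Then $A$ and $E_e$ are submodular and $A+E_e\geq0$. Lemma \ref{sandwich} provides $p_h$ and $p_{h'}$ with
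\[-E_e(x,y)\leq p_h(x)+p_{h'}(y)\leq A(x,y).\]
As $A(0,0)\leq0=E_e(0,0)$, we have $p_h(0)+p_{h'}(0)=0$. After adding opposite constants, both values are zero. Replace $\psi$ by $\psi-E_e-p_h(x_v)-p_{h'}(x_w)$, which is still non-negative.

At the end $\psi=\sum_v(r_v-\sum_{h\text{ at }v}p_h)(x_v)$. Restricting to the coordinate axes shows that each summand is non-negative. So \eqref{eq:goal} holds on the box.

\smallskip\noindent\textit{Step 3: a bounded solution.}
Let $\pi_v:\Z\to I_v$ be the nearest point projection. We claim that for $\rho$ large and sufficiently divisible,
\begin{equation}\label{eq:clamp}
r_v(x)\geq r_v(\pi_vx),\qquad E_e(x,y)\geq E_e(\pi_vx,\pi_wy).
\end{equation}
The first inequality holds because $r_v$ differs by a bounded amount from a quadratic with positive leading coefficient, and so is monotone on each side of a bounded interval.

For the second, let $c=(\rho z_v,\rho z_w)$ and $E^0(x,y)=\alpha_hx^2/2+\alpha_{h'}y^2/2-xy$. We have $E_e\geq E^0$, with equality at $c$ if $\rho$ is sufficiently divisible. The function $E^0$ is convex, and both of its partial derivatives at $c$ are positive by the choice of $\alpha_h$ and $\alpha_{h'}$. Therefore $E_e(a\vee c)\geq E^0(c)=E_e(c)$ for every $a\in\Z^2$, and submodularity gives $E_e(a\wedge c)\leq E_e(a)$. Since $E_e$ is even, we also have $E_e(a\vee(-c))\leq E_e(a)$. The projection of $a$ is $(a\wedge c)\vee(-c)$, which proves the claim.

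By \eqref{eq:clamp}, the functions $p_h\circ\pi_v$ satisfy \eqref{eq:goal} for all integers $x$ and $y$. They are bounded in absolute value by some constant $C$.

\smallskip\noindent\textit{Step 4: a periodic solution.}
Choose $n$ so that $E_e\geq2C$ outside $[-n,n]^2$ for every $e$, and $r_v\geq C\deg(v)$ outside $[-n,n]$ for every $v$. Then \eqref{eq:goal} survives any change of the functions outside $[-n,n]$ that keeps them bounded by $C$. So we may extend their restrictions to $[-n,n]$ periodically. \qed

\section{Splitting vertices}
\subsection{Potentials and sharp pairs}
Let $H$ be a negative-definite graph with legs, and $\ft$ a $\Spinc$ structure on $W_H$. Let $D_v\subset W_H$ be the core disk of the handle of $v$, with boundary $K_v\subset M_H$. These disks form a basis of $H_2(W_H,M_H)\cong H^2(W_H,Y_H)$. So the $\Spinc$ structures that agree with $\ft$ on $Y_H$ are
\[\ft_x=\ft+\sum_vx_v\PD[D_v],\qquad x\in\Z^{|H|}.\]
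By \eqref{eq:OS}, for every $x$ we have
\begin{equation}\label{eq:Phi}
d(Y_H,\ft)\geq\Phi(x):=d(M_H,\ft_x)+\frac{c_1(\ft_x)^2+|H|}{4}\ .
\end{equation}

\begin{defi}
The pair $(H,\ft)$ is \textit{sharp} if $d(Y_H,\ft)=\Phi(0)$.
\end{defi}

Let $k_v\in\Q$ be the value of $c_1(\ft)$ on $D_v$ capped off by a rational Seifert surface. If $(L,C)$ is a leg at $v$, then $\ft_x|_L$ differs from $\ft|_L$ by $x_v\PD[C]$, up to an overall sign convention. Denote its correction term by $\delta_L(x_v)$. The \textit{potential} of $v$ is the function
\begin{equation}\label{eq:potential}
f_v(n)=-\frac12\Big(k_vn+e_vn^2+\sum_{L\text{ at }v}\big(\delta_L(n)-\delta_L(0)\big)\Big).
\end{equation}
Expanding $c_1(\ft_x)^2$ gives
\[\Phi(x)=\Phi(0)-2\chi_{H,\ft}(x),\qquad\chi_{H,\ft}(x)=\sum_vf_v(x_v)-\sum_{\text{edges }vw}x_vx_w\ .\]
When there are no legs, these are the functions $f_v$ and $\chi_0$ of the introduction.

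Each leg bounds a linear plumbing of spheres with weights at most $-2$, in such a way that $C$ is the meridian of an end vertex. Fill $M_H$ with these plumbings and with copies of $S^1\times B^3$, and attach $W_H$. The result is $X(H^\natural)$, where $H^\natural$ is a negative-definite plumbing graph obtained from $H$ by replacing each leg with a chain and adjusting the weights. No vertex of a chain is bad.

\begin{lem}\label{filling}
The potentials take integer values. If Theorem \ref{dthm} holds for $H^\natural$ and $\chi_{H,\ft}\geq0$, then $(H,\ft)$ is sharp.
\end{lem}
\begin{proof}
Apply Theorem \ref{facts}(c) to the chains. It shows that $\Phi(x)-b(H)/2$ is the maximum of $(k^2+|H^\natural|)/4$ over the characteristic vectors of $X(H^\natural)$ that restrict to $\ft_x$. As $x$ varies, these are all the vectors representing $\ft|_{Y_H}$. Their squares agree modulo $8$, so $\chi_{H,\ft}$ and the potentials are integral. Theorem \ref{dthm} for $H^\natural$ says that $d(Y_H,\ft)=\max_x\Phi(x)$, and this is $\Phi(0)$ when $\chi_{H,\ft}\geq0$.
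\end{proof}

\subsection{Two moves}
The first move inserts a cancelling pair of legs. We write $-(L,C)$ for the leg with both orientations reversed.

\begin{lem}\label{insert}
Let $H'$ be obtained from $H$ by adding legs $(L,C)$ and $-(L,C)$ at a vertex $v$, without changing the weights. For any $\fu\in\Spinc(L)$ there is a $\Spinc$ structure $\ft'$ on $W_{H'}$ which restricts to $\fu$ on the two new legs, agrees with $\ft$ on the old legs, and has the same potentials as $\ft$. If $(H',\ft')$ is sharp, then so is $(H,\ft)$.
\end{lem}
\begin{proof}
Let $(L^\circ,C^\circ)$ be the complement of a small ball centred on $C$. The pair $(L^\circ,C^\circ)\times[0,1]$ is a rational homology ball containing a disk, and its boundary is $(L,C)\#-(L,C)$. Take its boundary connected sum with $M_H\times[0,1]$ at a point of $K_v\times\{1\}$. This gives a rational homology cobordism $R:M_H\to M_{H'}$ containing a concordance from the link of $H$ to that of $H'$. The concordance preserves self-linking numbers, so it matches the framings.

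In $Z=R\cup W_{H'}$, extend the core disks along the concordance to disks $D_w^+$ with boundary on $M_H$. A regular neighbourhood of $M_H\cup\bigcup_wD_w^+$ is a copy of $W_H$. Thus
\[Z=R\cup W_{H'}=W_H\cup V\]
for a cobordism $V:Y_H\to Y_{H'}$.

The structures $\ft|_{M_H}$ and $\fu$ define a $\Spinc$ structure on $R$, which extends over the two-handles. Its restriction to $W_H$ agrees with $\ft$ on $M_H$. After adding classes dual to the cocores, it equals $\ft$. Let $\ft'$ be its restriction to $W_{H'}$. Adding $\sum x_w\PD[D_w^+]$ shows that $\ft_x$ and $\ft'_x$ are restrictions of one $\Spinc$ structure on $Z$. So they have the same $c_1^2$, they agree on the old legs, and the correction terms of the two new legs cancel. Hence the functions $\Phi$ agree, and so do the potentials.

The maps $H^1(W_H)\to H^1(Y_H)$ and $H^1(R)\to H^1(M_{H'})$ are onto. So $\Spinc$ structures glue uniquely in both decompositions of $Z$, and the composition law reads
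\[F^\infty_V\circ F^\infty_{W_H}=F^\infty_{W_{H'}}\circ F^\infty_R\ .\]
The cobordism $R$ is a product on the summands $S^1\times S^2$, so $F^\infty_R$ is an isomorphism of degree zero by Theorem \ref{facts}(b). The maps $F^\infty_{W_H}$ and $F^\infty_{W_{H'}}$ are isomorphisms of equal degree. Therefore $F^\infty_V$ is an isomorphism of degree zero, and
\[d(Y_{H'},\ft')\geq d(Y_H,\ft)\geq\Phi(0).\qedhere\]
\end{proof}

The second move splits a vertex in two.

\begin{lem}\label{split}
Let $H'$ be a negative-definite graph with legs. Let $H$ be obtained by identifying two non-adjacent vertices $v'$ and $v''$ to a vertex $v$, adding their weights and genera. Given $\ft$ on $W_H$, there is $\ft'$ on $W_{H'}$ such that:
\begin{enumerate}
\item $\ft'$ and $\ft$ agree on all legs;
\item $f_{v'}+f_{v''}=f_v$, and the other potentials are unchanged;
\item if $(H',\ft')$ is sharp, then so is $(H,\ft)$.
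\end{enumerate}
By varying $\ft'$, one can add to $f_{v''}$ any function $n\mapsto\lambda n$ with $\lambda\in\Z$.
\end{lem}
\begin{proof}
The manifold $M_H$ is $M_{H'}\#S^1\times S^2$ if $v'$ and $v''$ lie in the same component of $H'$, and is $M_{H'}$ otherwise. View the link of $H'$ inside $M_H$, and let $W^+:M_H\to Y^+$ be its trace. In the two cases $Y^+$ is $Y_{H'}\#S^1\times S^2$ and $Y_{H'}$ respectively.

Slide $K_{v'}$ over $K_{v''}$ along the band that defines their connected sum. This turns $K_{v'}$ into $K_v$, with framing $e_{v'}+e_{v''}$. So $W^+=W_H\cup V$, where $V:Y_H\to Y^+$ is the negative cobordism given by the one remaining handle $K_{v''}$.

Extend $\ft$ over this handle. Discarding the summand $S^1\times S^2$, if there is one, gives $\ft'$ on $W_{H'}$ satisfying (1). We have $k_v=k_{v'}+k_{v''}$, so (2) follows from \eqref{eq:potential}. Changing the extension changes $k_{v''}$ by an arbitrary even integer, which proves the last assertion.

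If $(H',\ft')$ is sharp then \eqref{eq:OS} is an equality for $W^+$. This inequality is the sum of the inequalities \eqref{eq:OS} for $W_H$ and for $V$, so both are equalities. This proves (3).
\end{proof}

\subsection{Prescribing a potential}
The second difference $\nabla^2f(n)=f(n+1)-2f(n)+f(n-1)$ of a quasi-quadratic function is periodic. We denote its mean by $c(f)$, so that the quadratic part of $f$ is $c(f)n^2/2$. For even $N>0$ put
\[\eta_N(n)=\max_{y\in\Z}\Big(ny-\frac{Ny^2}{2}\Big)=\frac{n^2-\operatorname{dist}(n,N\Z)^2}{2N}\ .\]
This function is quasi-quadratic, vanishes for $|n|\leq N/2$, and satisfies $0\leq\eta_N(n)\leq n^2/(2N)$. Its second difference is the indicator function of $N/2+N\Z$.

Let $\Lambda_{\pm N}$ be the leg given by $\pm N$ surgery on the unknot together with a meridian. The $\Spinc$ structure on $\Lambda_{-N}$ given by the characteristic number $2a$ has correction term $\frac14-\frac1N\operatorname{dist}(a,N\Z)^2$, and adding the class of the meridian changes $a$ by $\pm1$. So for any $a\in\Z$ there is a $\Spinc$ structure on $\Lambda_{-N}$ with
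\begin{equation}\label{eq:leaf}
\delta(n)=\frac14-\frac{(n+a)^2}{N}+2\eta_N(n+a).
\end{equation}
For $\Lambda_N$ we get the negative of this function.

\begin{prop}\label{transfer}
Let $v$ be a vertex of $H$ and $f$ a quasi-quadratic function. Split $v$ into non-adjacent vertices $v'$ and $v''$ of weights $e_v+c(f)$ and $-c(f)$, giving to $v''$ either one half-edge or one unit of genus of $v$, and the rest to $v'$. Suppose that the resulting form is negative-definite.

Then, after adding legs at $v'$ and $v''$, we obtain a graph with legs $H'$ and a structure $\ft'$ with $f_{v''}=f$, $f_{v'}=f_v-f$ and the other potentials unchanged, such that sharpness of $(H',\ft')$ implies sharpness of $(H,\ft)$. If $f=\eta_N$, we may arrange that $v''$ has the single leg $\Lambda_N$, with $\delta(0)=-1/4$ and $k_{v''}=0$.
\end{prop}
\begin{proof}
Let $N$ be an even period of $\nabla^2f$, and choose an integer $m\geq\max\nabla^2f$. The function $m-\nabla^2f$ is non-negative, integral and $N$-periodic. So there are integers $a_1,\dots,a_r$ with
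\[\nabla^2f(n)=m-\sum_{j=1}^r\nabla^2\eta_N(n+a_j),\qquad c(f)=m-\frac rN\ .\]
Use Lemma \ref{insert} to add at $v$ a pair $\Lambda_{-N},-\Lambda_{-N}$ for each $j$, with the $\Spinc$ structure that gives \eqref{eq:leaf} for $a=a_j$. Then use Lemma \ref{split}, giving the $r$ legs $\Lambda_{-N}$ to $v''$ and all other legs of $v$ to $v'$. The weight $-m+r/N$ does come from a framing of $K_{v''}$: it is the framing $-m$ in the diagram where the legs are drawn as $(-N)$-framed meridians.

By \eqref{eq:potential} and \eqref{eq:leaf}, $\nabla^2f_{v''}=\nabla^2f$. Thus $f_{v''}-f$ is linear, and it is integral by Lemma \ref{filling}. The last assertion of Lemma \ref{split} lets us make it zero.

For $f=\eta_N$, insert one pair with $a=0$, and give $v''$ the leg $\Lambda_N$ and the diagram framing $0$. Then $e_{v''}=-1/N$ and $f_{v''}(n)=\eta_N(n)-k_{v''}n/2$. We conclude in the same way.
\end{proof}

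\section{Reduction to two bad vertices}
\subsection{The genus one piece}
For $j\geq0$, let $B_j$ be the result of $(0,0,-1/j)$ surgery on the Borromean rings, so that $B_0=\#^2S^1\times S^2$. We have $H_1(B_j)=\Z^2$, so there is a unique torsion $\Spinc$ structure $\s_0$.

\begin{lem}\label{borromean}
$d(B_j,\s_0)\leq1$.
\end{lem}
\begin{proof}
A non-zero element of top degree in $HF^-$ is not divisible by $U$, and so has non-zero image in $\widehat{HF}$. It is thus enough to show that $\widehat{HF}(B_j,\s_0)$ vanishes in degrees greater than one. This holds for $j=0$, and we argue by induction.

The core of the third surgery torus is null-homologous in $B_j$. Its $(-1)$-surgery is $B_{j+1}$ and its zero surgery is $T^3$. So there is an exact sequence
\[\widehat{HF}(B_j)\longrightarrow\widehat{HF}(B_{j+1})\longrightarrow\widehat{HF}(T^3).\]
The last group is supported in the torsion $\Spinc$ structure, in degrees $\pm1/2$ \cite[Proposition 8.4]{OSabs}. On $\widehat{HF}(B_{j+1},\s_0)$ the second map has degree $-1/2$, so it kills every class of degree greater than one. The components of the first map landing in $\s_0$ start from $\s_0$, and have degrees $(1-\ell^2)/4\leq0$ with $\ell$ odd. By induction, their images lie in degrees at most one. Exactness completes the proof.
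\end{proof}

\subsection{Proof of Theorem \ref{dthm}}
Choose a representative $k$ of $\s$ with $k^2$ maximal, and let $\ft$ be its restriction to $W_G$. Then $\chi_0\geq0$, and we must show that $(G,\ft)$ is sharp.

Take functions $F_h$ as in Theorem \ref{decomposition}, and put $R_v=f_v-\sum_{h\text{ at }v}F_h$. We have $R_v\geq0$ and $c(R_v)>0$, so $R_v(n)\geq c(R_v)n^2/4$ for large $|n|$. Recall that $\eta_N$ vanishes on $[-N/2,N/2]$ and is at most $n^2/(2N)$. Hence, for a large even $N$ and all $v$,
\[R_v-g_v\eta_N\geq0\qquad\text{and}\qquad c(R_v-g_v\eta_N)>0.\]

Apply Proposition \ref{transfer} repeatedly. Split off each half-edge $h$ with the potential $F_h$, and each unit of genus with the potential $\eta_N$. We arrive at a pair $(H,\ft')$ whose components are of three kinds:
\begin{enumerate}
\item for each vertex of $G$, a vertex of genus zero with potential $R_v-g_v\eta_N$;
\item for each edge of $G$, two vertices of genus zero joined by an edge, with potentials $F_h$ and $F_{h'}$;
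\item for each unit of genus, a vertex of genus one and weight $-1/N$ with the single leg $\Lambda_N$.
\end{enumerate}
The weights are prescribed in advance by the quadratic parts of these functions, and make every component negative-definite. The form of each intermediate graph is a restriction of the form of $H$. So the hypothesis of Proposition \ref{transfer} holds at every step.

For a component of kind (1) or (2) the function $\chi$ is non-negative, and replacing the legs by chains gives a tree of spheres with at most two bad vertices. Such a component is sharp by Theorem \ref{facts}(c) and Lemma \ref{filling}.

A component of kind (3) represents $B_N$, by a slam-dunk on its leg. It has $c_1^2=0$, so
\[\Phi(0)=\Big(1-\frac14\Big)+\frac14=1.\]
It is sharp by \eqref{eq:Phi} and Lemma \ref{borromean}.

By additivity $(H,\ft')$ is sharp, and hence so is $(G,\ft)$. \qed

\begin{rmk}\label{rmk:signs}
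Positivity of the intersections cannot be dropped from Theorems \ref{main} and \ref{dthm}. Plumb two spheres of square $-1$ at two points of opposite sign. The intersection matrix is minus the identity and $b_1=1$, so the formula would give $d=1/2$. The boundary is the torus bundle with monodromy $-\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)^2$. This has trace one, so the boundary is zero surgery on a trefoil. For the two trefoils, the towers of the zero surgery start in degrees $\{-3/2,-1/2\}$ and $\{1/2,3/2\}$ \cite[Sections 4 and 8]{OSabs}. In neither case is $d$ equal to $1/2$.
\end{rmk}

\section{From correction terms to the upsilon invariant}
\subsection{An auxiliary torus knot}
Let $J=T_{p,q}$ be a positive torus knot, with genus $g=(p-1)(q-1)/2$, and put $P=pq$. Let $S$ be the semigroup of non-negative integer combinations of $p$ and $q$. For $j\in\Z$ set
\[V_j=\#\{n\in S: n<g-j\}.\]
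Then $V_j-V_{j+1}\in\{0,1\}$ and $V_{-j}=V_j+j$. Label by $j\in\Z/P\Z$ the $\Spinc$ structure on $S^3_P(J)$ that extends over the trace with characteristic number $P-2j$. We use two known formulae:
\begin{align}
\Upsilon_J(t)&=\max_{j\in\Z}\,(-2V_j-tj),\label{eq:UJ}\\
d(S^3_P(J),j)&=\frac{(P-2|j|)^2-P}{4P}-2V_{|j|}\qquad\text{for }|j|\leq P/2.\label{eq:dJ}
\end{align}
For the first see \cite[Theorem 6.2]{OSS} and its reformulation in \cite[Proposition 4.4]{BL2}. For the second see \cite[Proposition 1.6]{NW} and \cite{BL1}.

\begin{lem}\label{torus}
Let $t=2a/p$ with $0<a<p$ coprime, and let $q\geq6p$ satisfy $aq\equiv1\pmod p$. Then there is an integer $i$ such that $\Upsilon_J(t)=-2V_i-ti$, and such that for all integers $n$ with $|n|\leq q/3$,
\[|i-n|\leq P/2\qquad\text{and}\qquad V_{i-n}-V_i=\lceil tn/2\rceil.\]
\end{lem}
\begin{proof}
For $\ell\in\Z$ let $r(\ell)\in\{0,\dots,p-1\}$ be the residue of $a\ell$ modulo $p$. Since $q\,r(\ell)\equiv\ell \pmod p$, we have $\ell\in S$ if and only if $\ell\geq q\,r(\ell)$. Let $T=\{\ell: r(\ell)<a\}$. It follows that $T\subset S$ in the range $\ell\geq(a-1)q$, and $S\subset T$ in the range $\ell<aq$.

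Choose $m$ within distance $p$ of $(a-\frac12)q$ with $a(m-1)\equiv-1\pmod p$, and set $i=g-m$. Then $V_{i-n}-V_i$ is the number of elements of $S$ in $[m,m+n)$ if $n\geq0$, and minus the number in $[m+n,m)$ if $n<0$. The indicator function of $T$ is $\lfloor a\ell/p\rfloor-\lfloor a(\ell-1)/p\rfloor$, so the same signed count for $T$ is
\[\Big\lfloor\frac{a(m+n-1)}p\Big\rfloor-\Big\lfloor\frac{a(m-1)}p\Big\rfloor=\Big\lceil\frac{an}p\Big\rceil.\]
The two inclusions give $V_{i-n}-V_i\geq\lceil an/p\rceil$ for every $n$. So the maximum in \eqref{eq:UJ} is attained at $j=i$.

If $|n|\leq q/3$ then $(a-1)q\leq m+n\leq aq$, and the two counts agree. In this case $i-n=g-(m+n)$ lies between $g-(p-1)q$ and $g$. Both numbers are in $[-P/2,P/2]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Both sides of the formula are additive over the components of $G$, and Theorem \ref{dthm} handles those not adjacent to $v_0$. So assume that $G$ is connected and that $v_0$ has a single neighbour $u$. Both sides are continuous in $t$, so we may take $t=2a/p$ with $0<a<p$ coprime. Write $b=b(G)$.

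Choose a representative $k$ of $\s$ maximising $\Psi_t$. By \eqref{eq:lower}, it remains to show that $\Upsilon_{K,\s}(t)\leq\Psi_t(k)+b/2$. Maximality says that $\chi_t\geq0$. As $\chi_0$ is integral, this gives
\begin{equation}\label{eq:ceil}
\chi_0(x)\geq\lceil tx_u/2\rceil\qquad\text{for all }x\in\Z^s.
\end{equation}
Take $J$ and $i$ as in Lemma \ref{torus}, with $q$ large, and let $\overline J$ be the mirror of $J$.

\smallskip\noindent\textit{Step 1: a two-handle.}
In the surgery diagram, $K\#\overline J$ is a copy of $\overline J$ in a small ball, with $K_u$ passing through it as a meridian. Attach a two-handle to $X(G)$ along its $(-P)$-framed push-off, with framing $-P$. Call the result $Z$, and let $Y'=\partial Z$. Then
\[H_2(Z)=\Z^s\oplus\Z\zeta,\qquad\zeta^2=-P,\qquad\zeta\cdot x=x_u\ .\]
For large $q$ the form $x^2+x_u^2/P$ is negative-definite, and hence so is $Z$. Extend $k$ to the characteristic vector $k'$ with $k'\cdot\zeta=P-2i$, and put $D=(k'^2+s+1)/4$.

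The knot $K\#\overline J$ bounds a disk in $Y'$. Cap off the annulus $\Sigma=(K\#\overline J)\times[0,1]$ with this disk, and with the Seifert surface of $\overline J$ pushed into $X(G)$. Since $\PD[\Delta]=-v_0^*$, the resulting closed surface represents $-\zeta$. So subtracting $\PD[\Sigma]$ replaces $k'$ by $k'+2\zeta$, which restricts to $k+2v_0^*$ on $X(G)$. Moreover $(k'+2\zeta)^2=k'^2-8i$. Lemma \ref{zemke}, applied to the new handle, therefore gives
\[d(Y',k')\geq\Upsilon_{K,\s}(t)+\Upsilon_{\overline J}(t)+(D-ti)-\Psi_t(k).\]
As $\Upsilon_{\overline J}(t)=-\Upsilon_J(t)=2V_i+ti$, this reads
\begin{equation}\label{eq:upper}
\Upsilon_{K,\s}(t)\leq\Psi_t(k)+d(Y',k')-D-2V_i\ .
\end{equation}

\smallskip\noindent\textit{Step 2: $Y'$ as a graph with legs.}
Now attach the new handle first. The manifold $S^3_{-P}(\overline J)$ is a sum of two lens spaces \cite{Moser}. The reducing sphere consists of the annulus complementary to $\overline J$ in the Heegaard torus and two meridian disks of the surgery torus. It splits the core of the surgery torus into a sum of two legs, and this core is isotopic to the meridian of $\overline J$.

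Thus $Z$ is the union of the trace of this surgery, $b$ one-handles, and $W_H$. Here $H$ is a negative-definite graph with legs, obtained from $G$ by adding two legs at $u$ and adjusting the weight of $u$. Let $\ft$ be the restriction of $k'$ to $W_H$, so that $\ft_x$ is the restriction of $k'+2x$. Define
\[\delta(j)=-d(S^3_P(J),j),\qquad 2\theta(j)=\delta(j)+\frac{(P-2j)^2-P}{4P}\qquad(j\in\Z).\]
The vector $k'+2x$ takes the value $P-2(i-x_u)$ on $\zeta$. Hence
\begin{align*}
\Phi(x)&=\frac b2+\delta(i-x_u)+\frac14\Big((k'+2x)^2+\frac{(P-2i+2x_u)^2}{P}+s\Big)\\
&=\frac b2+D-2\chi_0(x)+2\theta(i-x_u),
\end{align*}
and so
\[\chi_{H,\ft}(x)=\chi_0(x)-\big(\theta(i-x_u)-\theta(i)\big).\]

\smallskip\noindent\textit{Step 3: sharpness.}
We claim that $\chi_{H,\ft}\geq0$ for large $q$. By \eqref{eq:dJ} and the identity $V_{-j}=V_j+j$, we have $\theta(j)=V_j$ for $|j|\leq P/2$. So for $|x_u|\leq q/3$ the claim follows from Lemma \ref{torus} and \eqref{eq:ceil}.

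Suppose that $|x_u|>q/3$. By \eqref{eq:dJ}, consecutive values of the periodic function $\delta$ differ by at most $3$. Since $|P-2i|\leq2P$, we get
\[2\big(\theta(i-x_u)-\theta(i)\big)\leq5|x_u|+\frac{x_u^2}{P}\leq\Big(\frac{15}q+\frac1P\Big)x_u^2\ .\]
On the other hand, $G$ is negative-definite. So there is $\varepsilon>0$ with $\chi_0(x)\geq\varepsilon|x|^2$ outside a finite set, and neither $\varepsilon$ nor the set depends on $q$. The claim follows once $q$ is large.

By Theorem \ref{dthm} and Lemma \ref{filling}, the pair $(H,\ft)$ is sharp. That is,
\[d(Y',k')=\Phi(0)=\frac b2+D+2V_i\ .\]
Substituting in \eqref{eq:upper} gives $\Upsilon_{K,\s}(t)\leq\Psi_t(k)+b/2$, as required. \qed

\end{document}
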